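\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Preservation and disruption of convexity\\ by the one-phase Stefan flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convex body of warm liquid is surrounded by ice. We determine which concavity properties of the initial temperature force the liquid region to stay convex. Chau and Weinkove showed that $\alpha$-concavity is not enough if $\alpha<1/2$, which left the range $\alpha\ge1/2$ open. In every dimension $n\ge2$:
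\begin{itemize}
\item[(1)] we show that no $F$-concavity, and in particular no $\alpha$-concavity with $\alpha<\infty$, is preserved by the Stefan flow or even keeps the liquid region convex;
\item[(2)] we prove that, if the initial temperature is uniform, then the liquid region is convex for all times, and indeed jointly in $(x,\sqrt t)$;
\item[(3)] we prove that the temperature is then hot-concave, and that no stronger $F$-concavity holds for all values of the initial temperature.
\end{itemize}
We also obtain a Brunn--Minkowski inclusion for the Stefan flow and the all-time smoothness of the free boundary starting from a smooth convex body of uniform temperature. Finally, we prove that ice melting in a convex vessel remains convex until it disappears.
\end{abstract}

\tableofcontents

\section{Introduction}
In this paper $n\ge2$, $\Omega$ is a bounded convex domain in $\R^n$, and $\phi\in L^\infty(\Omega)$ is nonnegative, nontrivial, and extended by zero outside $\Omega$. The one-phase Stefan problem
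$$
\left\{\begin{array}{ll}
\partial_tu=\Delta u&\mbox{in}\quad\Omega_t:=\{u(\cdot,t)>0\},\vspace{3pt}\\
V=|\nabla u|&\mbox{on}\quad\partial\Omega_t,\vspace{3pt}\\
u(\cdot,0)=\phi&\mbox{in}\quad\Omega,
\end{array}\right.
$$
describes a liquid of temperature $u$ which initially fills $\Omega$ and melts the ice around it. Here $V$ is the outer normal velocity of $\partial\Omega_t$. We use the standard weak formulation \cite{Du,FK}: writing $\cL:=\partial_t-\Delta$, we have $u=\partial_tw$, where $w\ge0$ solves
\begin{equation}\tag{S}
\cL w=(1+\phi)\1_\Omega-\1_{\{w>0\}}\quad\mbox{in}\quad\R^n\times(0,\infty),\qquad w(\cdot,0)=0.
\end{equation}
We call this evolution the {\em Stefan flow}. We set $\cD:=\{w>0\}$, so that the liquid region $\Omega_t$ is the section of $\cD$ at time $t$.

The free boundary can develop singularities (see e.g. \cite{FRS}), but only at points where the ice has density zero \cite{Ca,KN}. Convexity of $\Omega_t$ rules these out, so it is important to know when convexity persists. Recall that a positive function $f$ on a convex set is {\em $\alpha$-concave} if $f^\alpha/\alpha$ is concave ($\log f$ if $\alpha=0$), {\em $\infty$-concave} if it is constant, and {\em quasi-concave} if its superlevel sets are convex. On a fixed convex domain the Dirichlet heat flow preserves log-concavity \cite{BL}. For the porous medium equation, $1/2$-concavity of the pressure is preserved and leads to a smooth interface for all times \cite{DHL}. Daskalopoulos and Lee \cite{DL} pursued the same route to regularity for the Stefan problem and the Hele-Shaw flow. However, Chau and Weinkove \cite{CW} found the following obstruction.

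\begin{proposition}\label{P:CW}
Let $n=2$ and $0\le\alpha<1/2$. There exist a convex domain $\Omega$ and an $\alpha$-concave initial temperature for which the Stefan flow preserves neither $\alpha$-concavity nor the convexity of the liquid region.
\end{proposition}

The exponent $1/2$ is a natural threshold. If a smooth $\phi$ vanishes on $\partial\Omega$ and is $1/2$-concave, then the initial velocity $|\nabla\phi|$ is concave along every segment in $\partial\Omega$, so it does not bend a flat side in the wrong direction. This leaves the following question.
\begin{itemize}
\item[(Q)] Is $\alpha$-concavity preserved by the Stefan flow for some $\alpha\ge1/2$? If not, does some concavity of $\phi$ at least keep $\Omega_t$ convex?
\end{itemize}
For the Dirichlet heat flow, Ishige, Salani, and Takatsu \cite{IST} answered the corresponding question in a scale much larger than that of powers. We adopt their notions.

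\begin{definition}
{\rm (i)} Let $a\in(0,\infty]$. A function $F:[0,a)\to[-\infty,\infty)$ is {\em admissible} if it is strictly increasing, continuous in $(0,a)$, and $F(0)=-\infty$. A function $f$ with values in $[0,a)$ is {\em $F$-concave} if $F(f)$ is concave. One concavity property is {\em stronger} than another if it implies the other.

{\rm (ii)} Let $h:=e^{\Delta_\R}\1_{[0,\infty)}:\R\to(0,1)$, and let $H$ be its inverse function, with $H(0):=-\infty$. Then $H$-concavity is called {\em hot-concavity}.
\end{definition}

One idea of \cite{IST} is to follow the evolution of the extremal data, namely multiples of characteristic functions of convex sets. These belong to every class of $F$-concave functions, and the self-similar solution issuing from a half-space dictates the strongest concavity that can survive. We divide (Q) into three questions, and use this half-space test for the optimality in the third.
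\begin{itemize}
\item[({\bf Q1})] Is there an admissible $F$ such that $F$-concavity of $\phi$ keeps $\Omega_t$ convex?
\item[({\bf Q2})] Does $\Omega_t$ stay convex if $\phi$ is $\infty$-concave?
\item[({\bf Q3})] If so, what is the strongest $F$-concavity of the temperature?
\end{itemize}
The answers involve a notion due to Borell \cite{Bo1}.

\begin{definition}
For $D\subset\R^n\times(0,\infty)$, set $\widehat D:=\{(x,\tau)\,|\,\tau>0,\ (x,\tau^2)\in D\}$. We call $D$ {\em parabolically convex} if $\widehat D$ is convex.
\end{definition}

\begin{theorem}\label{T:main}
The following hold in every dimension $n\ge2$.
\begin{itemize}
\item[{\rm({\bf A1})}] Let $F$ be admissible. There exist a convex polytope $\Omega$ and an $F$-concave $\phi\in C(\overline\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, such that $\Omega_t$ is not convex and $u(\cdot,t)$ is not quasi-concave for any $t>0$.

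Given $t_0>0$, there are also such data with $\partial\Omega$ smooth and positively curved, for which the conclusion holds for all $t\ge t_0$. In the case of $\alpha$-concavity with $\alpha\le1$, these can be chosen with $\phi\in C^\infty(\overline\Omega)$, $\nabla^2\phi<0$ on $\overline\Omega$, and $\nabla\phi\neq0$ on $\partial\Omega$.
\item[{\rm({\bf A2})}] Let $\Omega$ be any bounded convex domain and $\phi=\kappa$ in $\Omega$, where $\kappa>0$. Then $\cD$ is parabolically convex. In particular, $\Omega_t$ is convex for all $t>0$. The free boundary is of class $C^\infty$ at each of its points $(x,t)$ with $x\notin\overline\Omega$ and $t>0$. If $\partial\Omega$ is of class $C^{1,1}$, then the whole free boundary is of class $C^\infty$ for all $t>0$.
\item[{\rm({\bf A3})}] In the setting of {\rm({\bf A2})}, the function $\sqrt t\,H(u(x,t)/\kappa)$ is concave with respect to $(x,\sqrt t)$. Moreover, hot-concavity is the strongest $F$-concavity that $u(\cdot,t)/\kappa$ possesses for all $\Omega$, $\kappa$, and $t$.
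\end{itemize}
\end{theorem}

Thus $\alpha$-concavity of $\phi$ guarantees the convexity of the liquid region exactly when $\alpha=\infty$. In that case the temperature is log-concave for all times, since hot-concavity implies log-concavity. The examples in ({\bf A1}) vanish on $\partial\Omega$, but uniformity is also necessary among temperatures that do not.

\begin{theorem}\label{T:iff}
Let $\psi$ be positive and continuous in $\R^n$. The liquid region with $\phi=\psi|_\Omega$ is convex for every bounded convex domain $\Omega$ and every $t>0$ if and only if $\psi$ is constant.
\end{theorem}

The main result is ({\bf A2}). By ({\bf A1}), it cannot be proved by propagating an $F$-concavity of the temperature in time. We deform the entire space-time region $\cD$ instead, and use $\log(1+\kappa)$ as the evolution parameter. Formally, $\cD$ starts from the cylinder $\Omega\times(0,\infty)$ and its sections move with normal velocity $|\nabla q|$, where $\cL q=1$ in $\cD$ and $q=0$ on $\partial\cD$. We discretize this motion by replacing each point with a spatial ball of radius $2\sqrt{\delta q}$. This operation preserves parabolic convexity, and its iterates stay inside $\cD$. A heat balance then shows that they exhaust $\cD$. No regularity of the free boundary is needed.

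Several ingredients have precedents. The deformation is a parabolic counterpart of the relation between partial balayage and Hele-Shaw flows (see e.g. \cite{GS}), and sup- and inf-convolutions are familiar tools for such flows \cite{Kim}. The concavity of $\sqrt q$ in cylinders is due to Ishige and Salani \cite{IS}, and we extend it to moving domains by the concavity maximum principle of Korevaar \cite{Kor} and Kennington \cite{Ken}. The passage from ({\bf A2}) to ({\bf A3}) uses Ehrhard's inequality \cite{Eh}, whose connection with Brownian exit times was studied by Borell \cite{Bo2}. The examples in ({\bf A1}) exploit the persistence of acute corners, a phenomenon analyzed for Hele-Shaw flows in \cite{KLV}. We do not treat the two-phase problem.

Section~\ref{S:2} collects standard facts. Section~\ref{S:3} gives two mechanisms that destroy convexity, and Section~\ref{S:4} studies the discrete deformation. In Section~\ref{S:5} we prove Brunn--Minkowski versions of ({\bf A2}) and ({\bf A3}), and deduce Theorems~\ref{T:main} and~\ref{T:iff}. Section~\ref{S:6} concerns ice in a convex vessel.

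\section{Preliminaries}\label{S:2}
The symbols $\nabla$ and $\Delta$ refer to the space variables, and $C$ denotes a positive constant that may change from line to line. We write $e^{t\Delta}$ for the heat flow in $\R^n$, $e^{t\Delta_\Omega}$ for the Dirichlet heat flow in $\Omega$, and $(B_s)$ for the Brownian motion with generator $\Delta$ starting at $0$. Differential inequalities are meant in the sense of distributions. We fix weights $\lambda_0,\lambda_1>0$ with $\lambda_0+\lambda_1=1$.

We use the following known results.
\begin{itemize}
\item[(K1)] Problem (S) has a unique nonnegative solution $w\in C(\R^n\times[0,\infty))$ that is bounded for bounded $t$ and belongs to $W^{2,1}_{p,{\rm loc}}$ for all $p<\infty$. It is positive in $\Omega\times(0,\infty)$, and both $\nabla w$ and $u=\partial_tw$ are continuous for $t>0$. (See \cite{FK,Fr}, and \cite{CF,DiB} for the continuity of $u$.)
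\item[(K2)] Assume that $w\ge0$, $\cL w=-\1_{\{w>0\}}$, and $\partial_tw>0$ in $\{w>0\}$, near a point $(x_0,t_0)\in\partial\{w>0\}$. If $\{w(\cdot,t_0)=0\}$ has positive lower density at $x_0$, then $\partial\{w>0\}$ is a $C^\infty$ hypersurface near $(x_0,t_0)$. (See \cite{Ca,KN}.)
\item[(K3)] Let $\mathbb P$ be the law of $(B_s)_{0\le s\le1}$ and $\mu\in(0,1)$. If $A_0$, $A_1$, $A$ are convex Borel sets of paths with probabilities in $(0,1)$, and $A\supset(1-\mu)A_0+\mu A_1$, then
$$
H(\mathbb P(A))\ge(1-\mu)H(\mathbb P(A_0))+\mu H(\mathbb P(A_1)).
$$
This is Ehrhard's inequality, since $H/\sqrt2$ is the inverse of the standard normal distribution function. (See \cite{Eh} and \cite[Section~4.2]{Bog}.)
\end{itemize}

\begin{lemma}\label{L:comp}
Let $G$ be bounded and let $w_1,w_2\in C(\R^n\times[0,\infty))$ be nonnegative, with $w_1$ bounded for bounded $t$. Assume that
$$
\cL w_1\le G-\1_{\{w_1>0\}},\qquad\cL w_2\ge G-1,\qquad w_1(\cdot,0)\le w_2(\cdot,0).
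$$
Then $w_1\le w_2$.
\end{lemma}
{\bf Proof.} In the open set $\{w_1>w_2\}$ we have $w_1>0$, hence $\cL(w_1-w_2)\le0$. By the maximum principle this set is empty. $\Box$

\begin{lemma}\label{L:basic}
The solution of {\rm (S)} has the following properties.
\begin{itemize}
\item[{\rm(1)}] $e^{t\Delta_\Omega}\phi\le u(\cdot,t)\le e^{t\Delta}\phi$, where the left-hand side is extended by zero. In particular, $\Omega_t$ is nondecreasing in $t$.
\item[{\rm(2)}] $\cL u=0$ in $\cD$, and $\{u>0\}=\cD$.
\item[{\rm(3)}] If $\Omega$ has an interior tangent ball at $p\in\partial\Omega$, then $p\in\Omega_t$ for all $t>0$.
\end{itemize}
\end{lemma}
{\bf Proof.} For $s>0$, the function $u_s:=(w(\cdot,\cdot+s)-w)/s$ is nonnegative by Lemma~\ref{L:comp}. Hence $\cL u_s\le0$, with equality in $\cD$. Since $\cL w\le\phi$, with equality in $\Omega\times(0,\infty)$, we have
$$
\frac1s\int_0^se^{r\Delta_\Omega}\phi\,dr\le u_s(\cdot,0)\le\frac1s\int_0^se^{r\Delta}\phi\,dr.
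$$
We apply the maximum principle and let $s\to0$ to obtain (1).

Differentiating (S) gives $\cL u=0$ in $\cD$. Outside $\cD$ the function $w$ attains its minimum, so $u=0$ there. If $w(x,t)>0$, then there is $s<t$ with $u(x,s)>0$. The segment $\{x\}\times[s,t]$ lies in $\cD$, and the strong maximum principle gives $u(x,t)>0$. This proves (2).

If $w(p,t)=0$, then $\nabla w(p,t)=0$ because $w\ge0$. Since $w$ is positive and supercaloric in $\Omega\times(0,\infty)$, this contradicts Hopf's lemma, and (3) follows. $\Box$

\section{Disruption of convexity}\label{S:3}
\subsection{Temperatures vanishing on the boundary}
Let $(r,\vartheta)$ be polar coordinates in the $(x_1,x_n)$-plane, and consider the wedges
$$
S_\omega:=\{x\in\R^n\,|\,r>0,\ |\vartheta|<\omega\}.
$$
We show that a cold acute edge keeps both its position and its angle, although the adjacent faces move.

\begin{proposition}\label{P:wedge}
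Let $\omega\in(0,\pi/4)$, $\Omega\subset S_\omega$, and $0\in\partial\Omega$. Assume that $\Omega$ has an interior tangent ball at some point $p\in\partial\Omega\cap\partial S_\omega$. Let $\phi\in C(\overline\Omega)$ vanish on $\partial\Omega$ and satisfy $(1+\|\phi\|_\infty)\sin2\omega<1$. Then, for every $t_0>0$, there is a segment with endpoints in $\Omega_{t_0}$ that is not contained in $\Omega_\infty:=\bigcup_{t>0}\Omega_t$.
\end{proposition}
{\bf Proof.}
{\bf Step 1}: We confine $\Omega_\infty$ to an acute wedge. Set $k:=\|\phi\|_\infty$ and define $\beta\in(\omega,\pi/4)$ by $\sin2\beta=(1+k)\sin2\omega$. Let $\overline w:=r^2\Theta(\vartheta)$, where
$$
\Theta(\vartheta):=\left\{\begin{array}{ll}
\displaystyle\frac{\sin(2\beta-2\omega)}{4\sin2\omega}\cos2\vartheta-\frac k4&\mbox{if}\quad|\vartheta|\le\omega,\vspace{5pt}\\
\displaystyle\frac12\sin^2(\beta-|\vartheta|)&\mbox{if}\quad\omega\le|\vartheta|\le\beta,\vspace{5pt}\\
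0&\mbox{otherwise}.
\end{array}\right.
$$
By the choice of $\beta$, the function $\Theta$ is of class $C^{1,1}$. It is nonincreasing in $|\vartheta|$, hence nonnegative, and $-\Delta\overline w=(1+k)\1_{S_\omega}-\1_{S_\beta}$. Lemma~\ref{L:comp} gives $w\le\overline w$, so that $\Omega_\infty\subset S_\beta$.

\smallskip\noindent
{\bf Step 2}: We prove that
\begin{equation}\label{eq:tangent}
\dist(y,\Omega)=o(|y|)\quad\mbox{as}\quad y\to0,\ y\in\Omega_\infty.
\end{equation}
Fix $2<\mu<\nu<\pi/(2\beta)$. For $m\in\{2,\mu\}$ we have
$$
-\Delta(r^m\cos\nu\vartheta)=(\nu^2-m^2)r^{m-2}\cos\nu\vartheta\ge C^{-1}r^{m-2}\quad\mbox{in}\quad S_\beta.
$$
The function $\phi$ is uniformly continuous in $\R^n$ and vanishes on $\{r=0\}$. Hence, for every $\varepsilon>0$, there is $C_\varepsilon$ with $\phi\le\varepsilon+C_\varepsilon r^{\mu-2}$. Since $\cL w\le\phi$, the maximum principle in $S_\beta\times(0,\infty)$ yields
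$$
w\le C(\varepsilon r^2+C_\varepsilon r^\mu)\cos\nu\vartheta\quad\mbox{in}\quad S_\beta\times(0,\infty).
$$
Thus $w(x,t)=o(|x|^2)$ as $x\to0$, uniformly in $t$.

Let $y\in\Omega_t\setminus\overline\Omega$ and $\rho:=\dist(y,\Omega)\le|y|$. In $\Omega_t\cap B(y,\rho)$ we have $\Delta w=1+u\ge1$, so $w(\cdot,t)-|\cdot-y|^2/(2n)$ is subharmonic there. This function is positive at $y$ and negative on $\partial\Omega_t$. Therefore
$$
\frac{\rho^2}{2n}\le\max_{\partial B(y,\rho)}w(\cdot,t)=o(|y|^2),
$$
which is \eqref{eq:tangent}.

\smallskip\noindent
{\bf Step 3}: By Lemma~\ref{L:basic}~(3), the open set $\Omega_{t_0}$ contains $p$, and hence a point $b$ with $c:=\dist(b,S_\omega)>0$. By \eqref{eq:tangent}, the ball $B(sb,sc/2)$ does not meet $\Omega_\infty$ if $s\in(0,1)$ is small. Choose $a\in\Omega$ with $|a|<sc/2$. Then $a,b\in\Omega_{t_0}$, while $(1-s)a+sb$ lies in that ball. $\Box$

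\subsection{Nonconstant temperatures}
\begin{proposition}\label{P:thin}
Let $\psi$ be positive, continuous, and nonconstant in $\R^n$. There exist a bounded convex domain $\Omega$ and $t>0$ such that the liquid region $\Omega_t$ for $\phi=\psi|_\Omega$ is not convex.
\end{proposition}
{\bf Proof.} After a rigid motion, $\psi(0)<\psi(Le_1)$ for some $L>0$. Write $x=(x',x_n)$ and set
$$
U:=(0,2L)\times(-1,1)^{n-2},\qquad\Omega^\varepsilon:=\{x\,|\,x'\in U,\ |x_n|<\varepsilon x_1\},\qquad0<\varepsilon<1.
$$
Let $w^\varepsilon$ be the corresponding solution of (S), and choose $A$ such that $1+\psi\le A$ in all the sets $\Omega^\varepsilon$. The equation
$$
-\overline w''=A\1_{\{|x_n|<2L\varepsilon\}}-\1_{\{|x_n|<2AL\varepsilon\}}\quad\mbox{in}\quad\R
$$
has a nonnegative solution that vanishes for $|x_n|\ge2AL\varepsilon$ and is bounded by $C\varepsilon^2$. Lemma~\ref{L:comp} gives $w^\varepsilon\le\overline w(x_n)$, so that $\varepsilon^{-1}\int_\R w^\varepsilon\,dx_n\le C\varepsilon^2$. We integrate (S) in $x_n$, divide by $\varepsilon$, and let $\varepsilon\to0$. This gives
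$$
m_\varepsilon(x',t):=\frac1\varepsilon\big|\{x_n\,|\,w^\varepsilon(x',x_n,t)>0\}\big|\longrightarrow m(x'):=2x_1(1+\psi(x',0))
$$
in the sense of distributions in $U\times(0,\infty)$.

Suppose that all the liquid regions are convex. They contain $\Omega^\varepsilon$, so each $m_\varepsilon(\cdot,t)$ is concave in $U$, and hence so is $m$. As $m\ge0$, the quotient $m(x_1,0,\dots,0)/x_1$ is then nonincreasing in $(0,2L)$. This contradicts $\psi(0)<\psi(Le_1)$. $\Box$

\section{Preservation of convexity}\label{S:4}
Let $\cK$ be the class of parabolically convex open sets $D$ such that
$$
U\times(0,\infty)\subset D\subset B(0,R)\times(0,\infty)
$$
for some nonempty open set $U$ and some $R>0$. The convex set $\widehat D$ contains vertical half-lines. Hence the sections $D(t):=\{x\,|\,(x,t)\in D\}$ are nondecreasing in $t$, and they depend continuously on $t>0$. Set $d(x,t):=\dist(x,\R^n\setminus D(t))$.

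Let $q_D(x,t)$ be the expected exit time of $s\mapsto(x+B_s,t-s)$ from $D$. Then $q_D$ is smooth and positive in $D$, zero outside $D$, nondecreasing in $t$, and
$$
\cL q_D=1\quad\mbox{in}\quad D.
$$
Comparison with the exit time from a slab of width $2R$ containing $D(t)$ gives $q_D\le\min\{t,Rd\}$. Thus $q_D$ is bounded and continuous in $\R^n\times[0,\infty)$. For $\delta>0$ we define
$$
T_\delta D:=\{(x,t)\,|\,|x-y|^2<4\delta\,q_D(y,t)\mbox{ for some }y\in\R^n\}.
$$
This is an open set containing $D$, with uniformly bounded sections.

\subsection{Concavity of the deformation}
\begin{lemma}\label{L:root}
Let $D_0,D_1,D\in\cK$ satisfy $\widehat D\supset\lambda_0\widehat D_0+\lambda_1\widehat D_1$. Set $v(x,\tau):=\sqrt{q_D(x,\tau^2)}$, and define $v_i$ from $D_i$ in the same way. Then
$$
v(\lambda_0X_0+\lambda_1X_1)\ge\lambda_0v_0(X_0)+\lambda_1v_1(X_1)\quad\mbox{for}\quad X_i\in\widehat D_i.
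$$
\end{lemma}
{\bf Proof.} In its positivity set, each of $v$, $v_0$, $v_1$ satisfies
\begin{equation}\label{eq:v}
\Delta v=\frac{\partial_\tau v}{2\tau}-\frac{|\nabla v|^2+1/2}{v},\qquad\partial_\tau v\ge0.
\end{equation}
Fix $\tau_*>0$. Let $X_i=(x_i,\tau_i)$ range over the closure of $\widehat D_i\cap\{\tau\le\tau_*\}$, and write $X=(x,\tau):=\lambda_0X_0+\lambda_1X_1$. Suppose that
$$
\lambda_0v_0(X_0)+\lambda_1v_1(X_1)-v(X)
$$
has a positive maximum. At a maximum point, set $m_i:=v_i(X_i)$ and $m:=\lambda_0m_0+\lambda_1m_1$, so that $m>v(X)$. The set $J:=\{i\,|\,m_i>0\}$ is nonempty, and $X_i\in\widehat D_i$ for $i\in J$. Hence $X$ is an interior point of the closure of $\widehat D$, that is, $X\in\widehat D$.

For $i\in J$ we may vary $x_i$ freely and decrease $\tau_i$. This gives
$$
\nabla v_i(X_i)=\nabla v(X)=:\theta,\qquad\partial_\tau v_i(X_i)\ge\partial_\tau v(X)=:a\ge0.
$$
Next, we replace $x_i$ by $x_i+m_i\xi$ with $\xi\in\R^n$ small. A point with $i\notin J$ does not move, and $x$ is replaced by $x+m\xi$. Taking the Laplacian in $\xi$ at $\xi=0$, we get
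$$
\sum_{i\in J}\lambda_im_i^2\Delta v_i(X_i)\le m^2\Delta v(X).
$$
With $b:=|\theta|^2+1/2$, it follows from \eqref{eq:v} that
$$
\frac a2\sum_{i\in J}\frac{\lambda_im_i^2}{\tau_i}-bm\le\frac a2\,\frac{m^2}\tau-\frac{bm^2}{v(X)}.
$$
By the Cauchy--Schwarz inequality, the sum on the left is at least $m^2/\tau$. Therefore $m\le v(X)$, a contradiction. Since $\tau_*$ is arbitrary, the lemma follows. $\Box$

\begin{proposition}\label{P:T}
If $D\in\cK$, then $T_\delta D\in\cK$. Under the assumptions of Lemma~{\rm\ref{L:root}},
$$
\widehat{T_\delta D}\supset\lambda_0\widehat{T_\delta D_0}+\lambda_1\widehat{T_\delta D_1}.
$$
\end{proposition}
{\bf Proof.} Let $|x_i-y_i|<2\sqrt\delta\,v_i(y_i,\tau_i)$ for $i=0,1$, so that $(y_i,\tau_i)\in\widehat D_i$. By Lemma~\ref{L:root}, the weighted means $x$, $y$, $\tau$ satisfy $|x-y|<2\sqrt\delta\,v(y,\tau)$. This is the inclusion. The case $D_0=D_1=D$ shows that $T_\delta D$ is parabolically convex. $\Box$

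\subsection{Heat balance for the deformation}
The first estimate says that $T_\delta$ melts no more ice than the available heat allows.

\begin{proposition}\label{P:sub}
Let $D\in\cK$ and $\delta>0$. There is a bounded function $P\in C(\R^n\times[0,\infty))$ such that
$$
P\ge\delta q_D,\qquad\{P>0\}=T_\delta D,\qquad\cL P\le e^\delta\1_D-\1_{T_\delta D}\quad\mbox{in}\quad\R^n\times(0,\infty).
$$
\end{proposition}
{\bf Proof.} Write $q:=q_D$ and set
$$
p_\sigma(x,t):=\max_{\xi\in\R^n}\left(q(x+\xi,t)-\frac{|\xi|^2}{4\sigma}\right),\qquad P:=\int_0^\delta e^{\delta-\sigma}p_\sigma\,d\sigma.
$$
Then $q\le p_\sigma\le\sup q$, $\{p_\sigma>0\}=T_\sigma D$, and $p_\sigma\to q$ as $\sigma\to0$. This gives all the assertions except the differential inequality.

For each $t$, the Hopf--Lax function $p_\sigma$ is locally Lipschitz in $(x,\sigma)$ for $\sigma>0$, and
\begin{equation}\label{eq:HJ}
\partial_\sigma p_\sigma=|\nabla p_\sigma|^2\quad\mbox{almost everywhere}.
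\end{equation}
If $p_\sigma(x,t)>0$, then every maximizer $\xi$ satisfies $(x+\xi,t)\in D$. Near such a point, $p_\sigma$ is therefore the maximum of a compact family of smooth solutions of $\cL f=1$. Hence $p_\sigma$ is locally Lipschitz in $(x,t)$ and satisfies $\cL p_\sigma\le1$ in $\{p_\sigma>0\}$.

Let $\eta\in C^2([0,\infty))$ be convex and vanish near $0$. By the chain rule and \eqref{eq:HJ},
$$
\cL\,\eta(p_\sigma)\le\eta'(p_\sigma)-\eta''(p_\sigma)|\nabla p_\sigma|^2=\eta'(p_\sigma)-\partial_\sigma[\eta'(p_\sigma)]\quad\mbox{in}\quad\R^n\times(0,\infty)
$$
for almost every $\sigma$. Multiplying by $e^{\delta-\sigma}$ and integrating in $\sigma$, we obtain
$$
\cL\int_0^\delta e^{\delta-\sigma}\eta(p_\sigma)\,d\sigma\le e^\delta\eta'(q)-\eta'(p_\delta).
$$
It remains to let $\eta'$ increase to $\1_{(0,\infty)}$. $\Box$

\medskip
The second estimate says that the heat wasted in one step is of order $\delta^{3/2}$, uniformly in $D$. We write
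$$
\langle f\rangle:=\int_0^\infty\int_{\R^n}f(x,t)e^{-t}\,dx\,dt.
$$

\begin{proposition}\label{P:mass}
Let $D\in\cK$, $\delta>0$, and $\delta':=\delta/(1+\sqrt\delta)^2$. Then
$$
\langle\1_{T_\delta D}\rangle+\delta\langle q_D\rangle\ge(1+\delta')\langle\1_D\rangle.
$$
\end{proposition}
{\bf Proof.} Set $q:=q_D$, $r:=\sqrt\delta$, and $\varepsilon:=r/(1+r)$. Define
$$
Q(x,t):=\min_{y\in\R^n}\left(q(y,t)+\frac{|x-y|^2}{2r}\right).
$$
Then $0\le Q\le\min\{q,d^2/(2r)\}$. We bound the size of the inner layer
$$
E:=\{(x,t)\in D\,|\,Q(x,t)=d(x,t)^2/(2r)\}
$$
from below, and then compare $E$ with the outer layer $T_\delta D\setminus D$.

\smallskip\noindent
{\bf Step 1}: We claim that
\begin{equation}\label{eq:Q}
\cL Q\ge\1_{D\setminus E}-r^{-1}\1_E\quad\mbox{in}\quad\R^n\times(0,\infty).
\end{equation}
The function $Q$ is nondecreasing in $t$, and $Q-|x|^2/(2r)$ is concave in $x$. Hence $\cL Q$ is a Radon measure and $\cL Q\ge-\Delta_{\rm a}Q$, where $\Delta_{\rm a}$ is the almost everywhere defined Laplacian in the sense of Alexandrov. Outside $\overline D$ we have $Q=0$, and $\partial D$ has measure zero. At the points of $E$, the function $d^2/(2r)$ touches $Q$ from above. Since $d(\cdot,t)$ is concave in $D(t)$, we get
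$$
\Delta_{\rm a}Q\le r^{-1}\left(|\nabla d|^2+d\,\Delta_{\rm a}d\right)\le r^{-1}\quad\mbox{almost everywhere in }E.
$$
This proves \eqref{eq:Q} on the complement of the open set $D\setminus E$. At a point of $D\setminus E$, every minimizer $y$ lies in $D(t)$. Near such a point, $Q$ is the minimum of a compact family of smooth solutions $q(\cdot+\xi,\cdot)+|\xi|^2/(2r)$ of $\cL f=1$, so that $\cL Q\ge1$. Thus \eqref{eq:Q} holds.

The function $Q$ is bounded, has bounded support in $x$, and satisfies $Q\le t$. We may therefore test \eqref{eq:Q} with $e^{-t}$, and obtain
\begin{equation}\label{eq:inner}
\langle q\rangle\ge\langle Q\rangle\ge\langle\1_D\rangle-(1+r^{-1})\langle\1_E\rangle=\langle\1_D\rangle-\varepsilon^{-1}\langle\1_E\rangle.
\end{equation}

\smallskip\noindent
{\bf Step 2}: Fix $t>0$, and set $K:=D(t)$ and $K':=(T_\delta D)(t)$. We claim that
\begin{equation}\label{eq:outer}
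|K'\setminus K|\ge\varepsilon|E(t)|.
\end{equation}
Let $\pi$ be the nearest point projection onto $\overline K$, and consider the Lipschitz map
$$
\Psi(z):=\pi(z)-\varepsilon^{-1}(z-\pi(z)).
$$
Let $A$ be the Borel set of those $z\in K'\setminus\overline K$ for which the open ball with center $\Psi(z)$ and radius $|\Psi(z)-\pi(z)|$ lies in $K$.

We first show that $E(t)\subset\Psi(A)$. Let $x\in E(t)$ and $\rho:=d(x,t)$, and choose $\xi\in\partial K$ with $|x-\xi|=\rho$. Put
$$
y:=\xi+\varepsilon(x-\xi),\qquad z:=\xi-\varepsilon(x-\xi).
$$
The definition of $E$ gives $2r\,q(y,t)\ge\rho^2-|x-y|^2=\varepsilon(2-\varepsilon)\rho^2$. Since $r(2-\varepsilon)=\varepsilon(2+r)$, it follows that
$$
4\delta\,q(y,t)\ge2\varepsilon^2(2+r)\rho^2>4\varepsilon^2\rho^2=|z-y|^2.
$$
Hence $z\in K'$. As $\xi-x$ is an outer normal of $K$ at $\xi$, we have $\pi(z)=\xi$ and $\Psi(z)=x$. Thus $z\in A$.

Next we bound the Jacobian of $\Psi$. The map $z-\pi(z)$ is the gradient of the convex $C^{1,1}$ function $\dist(z,K)^2/2$. Let $z\in A$ be a point at which this function has a Hessian $M$. Then $M\ge0$, and $z-\pi(z)$ is an eigenvector with eigenvalue $1$. If $B$ is the ball in the definition of $A$, then $\dist(\cdot,K)\le\dist(\cdot,B)$, with equality at $z$. The distance from $z$ to $B$ is $\varepsilon$ times the radius of $B$, so the other eigenvalues of $M$ are at most $\varepsilon/(1+\varepsilon)$. Consequently,
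$$
\nabla\Psi(z)=I-(1+\varepsilon^{-1})M
$$
has one eigenvalue equal to $-1/\varepsilon$ and all the others in $[0,1]$. The area formula gives $|E(t)|\le\varepsilon^{-1}|A|$, which proves \eqref{eq:outer}.

\smallskip\noindent
{\bf Step 3}: By \eqref{eq:inner} and \eqref{eq:outer},
$$
\langle\1_{T_\delta D}\rangle-\langle\1_D\rangle\ge\varepsilon\langle\1_E\rangle\ge\varepsilon^2\left(\langle\1_D\rangle-\langle q\rangle\right).
$$
Since $\varepsilon^2=\delta'\le\delta$, the proposition follows. $\Box$

\section{Main theorems}\label{S:5}
In the next two theorems, $\kappa>0$ is fixed, $\Omega^0$ and $\Omega^1$ are bounded convex domains, and $\Omega:=\lambda_0\Omega^0+\lambda_1\Omega^1$. We denote by $(u^i,\cD^i)$ and $(u,\cD)$ the Stefan flows starting from $\Omega^i$ and $\Omega$ with uniform temperature $\kappa$.

\begin{theorem}\label{T:BM}
We have $\widehat\cD\supset\lambda_0\widehat{\cD^0}+\lambda_1\widehat{\cD^1}$, that is,
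$$
\Omega_t\supset\lambda_0\Omega^0_{t_0}+\lambda_1\Omega^1_{t_1}\quad\mbox{whenever}\quad\sqrt t=\lambda_0\sqrt{t_0}+\lambda_1\sqrt{t_1}.
$$
In particular, $\cD$ is parabolically convex.
\end{theorem}
{\bf Proof.} For a positive integer $k$, set $\delta:=k^{-1}\log(1+\kappa)$ and
$$
D_{k,0}:=\Omega\times(0,\infty),\qquad D_{k,j+1}:=T_\delta D_{k,j}\quad(0\le j<k).
$$
These sets belong to $\cK$ by Proposition~\ref{P:T}.

\smallskip\noindent
{\bf Step 1}: We prove that $D_{k,k}\subset\cD$. Let $P_j$ be the function that Proposition~\ref{P:sub} associates with $D_{k,j}$. Define $W_0:=0$ and $W_{j+1}:=e^\delta W_j+P_j$. By induction,
$$
\{W_j>0\}=D_{k,j},\qquad\cL W_j\le e^{j\delta}\1_\Omega-\1_{D_{k,j}},\qquad W_j(\cdot,0)=0
$$
for $1\le j\le k$. Since $e^{k\delta}=1+\kappa$, Lemma~\ref{L:comp} gives $W_k\le w$, and hence $D_{k,k}\subset\cD$.

\smallskip\noindent
{\bf Step 2}: We prove that every point of $\cD$ lies in $D_{k,k}$ for all large $k$. Set $M_j:=\langle\1_{D_{k,j}}\rangle+\langle W_j\rangle$, so that $M_0=|\Omega|$. We have $P_j\ge\delta q_{D_{k,j}}$ and $e^\delta\ge1+\delta'$. Hence Proposition~\ref{P:mass} yields $M_{j+1}\ge(1+\delta')M_j$.

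By Lemma~\ref{L:basic}~(1), $\|w(\cdot,t)\|_{L^1}\le\kappa|\Omega|t$. We may thus test (S) with $e^{-t}$, which gives
$$
\langle\1_\cD\rangle+\langle w\rangle=(1+\kappa)|\Omega|.
$$
Together with Step 1, this shows that
\begin{equation}\label{eq:fill}
\langle\1_{\cD\setminus D_{k,k}}\rangle\le(1+\kappa)|\Omega|-M_k\le\left(1+\kappa-(1+\delta')^k\right)|\Omega|\longrightarrow0
\end{equation}
as $k\to\infty$, because $k\delta'\to\log(1+\kappa)$.

Let $X\in\widehat\cD$, and fix a closed ball in $\widehat\cD$ centered at $X$. If $X$ does not belong to the convex set $\widehat D_{k,k}$, then this set misses half of the ball. By \eqref{eq:fill}, this happens for only finitely many $k$.

\smallskip\noindent
{\bf Step 3}: Define $D^i_{k,j}$ in the same way from $\Omega^i$. The inclusion
$$
\widehat D_{k,j}\supset\lambda_0\widehat D^0_{k,j}+\lambda_1\widehat D^1_{k,j}
$$
holds for $j=0$, and hence for all $j$ by Proposition~\ref{P:T}. Let $X_i\in\widehat{\cD^i}$. By Step 2, $X_i\in\widehat D^i_{k,k}$ for large $k$. By Step 1, $\lambda_0X_0+\lambda_1X_1\in\widehat D_{k,k}\subset\widehat\cD$. The last assertion is the case $\Omega^0=\Omega^1=\Omega$, with arbitrary weights. $\Box$

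\begin{theorem}\label{T:hot}
Let $X_i=(x_i,\tau_i)\in\widehat{\cD^i}$ and $X=(x,\tau):=\lambda_0X_0+\lambda_1X_1$. Then
$$
\tau H\left(\frac{u(x,\tau^2)}\kappa\right)\ge\sum_{i=0}^1\lambda_i\tau_iH\left(\frac{u^i(x_i,\tau_i^2)}\kappa\right).
$$
\end{theorem}
{\bf Proof.} By (K1) and Lemma~\ref{L:basic}, the temperature $u$ is caloric in $\cD$, satisfies $0<u<\kappa$ there, and vanishes continuously on the lateral boundary of $\cD$. It tends to $\kappa\1_\Omega$ as $t\to0$, locally uniformly away from $\partial\Omega$. Optional stopping for $u(x+B_s,\tau^2-s)$ and Brownian scaling give
\begin{equation}\label{eq:FK}
u(x,\tau^2)=\kappa\,\mathbb P(A(X)),
\end{equation}
where $A(X)$ is the set of paths $b$ such that
$$
\left(x+\tau b(s),\tau\sqrt{1-s}\right)\in\widehat\cD\quad\mbox{for}\quad0\le s<1,\qquad x+\tau b(1)\in\Omega.
$$
Define $A^i(X_i)$ in the same way. By Theorem~\ref{T:BM}, these Borel sets are convex, and
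$$
A(X)\supset\frac{\lambda_0\tau_0}\tau A^0(X_0)+\frac{\lambda_1\tau_1}\tau A^1(X_1).
$$
The assertion now follows from (K3). $\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{T:main}.}
We begin with ({\bf A1}). Fix $z\in F((0,a))$ and set $z_-:=\lim_{r\to+0}F(r)$. Define $g(0):=0$ and, for $s\in(0,1]$,
$$
g(s):=\left\{\begin{array}{ll}
F^{-1}(z+\log s)&\mbox{if}\quad z_-=-\infty,\vspace{3pt}\\
F^{-1}(z_-+s(z-z_-))&\mbox{if}\quad z_->-\infty.
\end{array}\right.
$$
Then $g$ is continuous and strictly increasing on $[0,1]$, and $F\circ g$ is concave. For $\alpha$-concavity with $\alpha\le1$, we take $g(s):=s$ instead. Choose $\omega\in(0,\pi/4)$ with $(1+g(1))\sin2\omega<1$. Let $\ell$ range over the affine functions
$$
x_1\tan\omega\pm x_n,\qquad1-x_1,\qquad1\pm x_i\quad(1<i<n),
$$
and set $\rho:=\min_\ell\ell$, $\Omega:=\{\rho>0\}$, and $\phi:=g(\rho)$ in $\Omega$. Then $\phi$ is $F$-concave and Proposition~\ref{P:wedge} applies. Hence $\Omega_t=\{u(\cdot,t)>0\}$ is not convex for any $t>0$, and so $u(\cdot,t)$ is not quasi-concave.

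To obtain smooth examples, set
$$
\rho_j:=-\frac1j\log\sum_\ell e^{-j\ell}-\frac{|x|^2}j,\qquad\Omega^{(j)}:=\{\rho_j>0\},\qquad\phi_j:=g(\rho_j)\quad\mbox{in}\quad\Omega^{(j)}.
$$
We have $\nabla^2\rho_j<0$, $\rho_j\le\rho$, and $\rho_j\to\rho$ locally uniformly. For large $j$, these data have the required smoothness and concavity. Let $w_j$ be the corresponding solution of (S). The functions $G_j:=(1+\phi)\1_\Omega-(1+\phi_j)\1_{\Omega^{(j)}}$ are nonnegative, uniformly bounded, and tend to zero pointwise. By Lemma~\ref{L:comp},
$$
0\le w-w_j\le\int_0^te^{s\Delta}G_j\,ds\longrightarrow0.
$$
Given $t_0$, take the segment provided by Proposition~\ref{P:wedge}. For large $j$, its endpoints lie in $\Omega^{(j)}_{t_0}$. Since $\Omega^{(j)}_{t_0}\subset\Omega^{(j)}_t\subset\Omega_\infty$ for $t\ge t_0$, none of these sets $\Omega^{(j)}_t$ is convex. This proves ({\bf A1}).

The convexity in ({\bf A2}) is contained in Theorem~\ref{T:BM}. It implies that the ice has density at least $1/2$ at each point of $\partial\Omega_t$, so (K2) applies outside $\overline\Omega$. If $\partial\Omega$ is of class $C^{1,1}$, then $\overline\Omega\subset\Omega_t$ for all $t>0$ by Lemma~\ref{L:basic}~(3). This proves ({\bf A2}).

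The concavity in ({\bf A3}) is Theorem~\ref{T:hot} with $\Omega^0=\Omega^1$. For the optimality we use the half-space test of \cite{IST}. Let $F$ be admissible on $[0,1)$, and assume that $u(\cdot,1)/\kappa$ is $F$-concave for all $\Omega$ and $\kappa$. By (S),
$$
w(\cdot,t)\ge\kappa\int_0^te^{s\Delta}\1_\Omega\,ds-t.
$$
Hence $\cD$ contains any given compact subset of $\R^n\times(0,\infty)$ once $\kappa$ is large. It always contains $\Omega\times(0,\infty)$, so \eqref{eq:FK} shows that $u(\cdot,1)/\kappa\to e^\Delta\1_\Omega$ as $\kappa\to\infty$. Letting $\Omega$ increase to a half-space, we find that $F\circ h$ is concave. As $F(f)=(F\circ h)(H(f))$ wherever $f>0$, every hot-concave function $f$ is $F$-concave. $\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{T:iff}.} Sufficiency follows from Theorem~\ref{T:BM}, and necessity from Proposition~\ref{P:thin}. $\Box$

\section{Further study: ice in a convex vessel}\label{S:6}
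The argument of Lemma~\ref{L:root} also applies to a configuration in which the ice is the convex phase. Suppose that $\Omega$ is initially filled with ice and that $\partial\Omega$ is kept at the temperature $\kappa>0$. Then $w\ge0$ solves
\begin{equation}\tag{V}
\left\{\begin{array}{ll}
\cL w=-\1_{\{w>0\}}&\mbox{in}\quad\Omega\times(0,\infty),\vspace{3pt}\\
w=\kappa t&\mbox{on}\quad\partial\Omega\times(0,\infty),\vspace{3pt}\\
w(\cdot,0)=0&\mbox{in}\quad\Omega.
\end{array}\right.
\end{equation}
The solution is continuous up to the boundary and has the interior regularity stated in (K1). Let $\mathcal I(\Omega):=\{w=0\}\cap(\Omega\times(0,\infty))$ be the ice region. Let $T(\Omega)$ be the supremum of the times at which ice is present.

\begin{theorem}\label{T:ice}
The set $\mathcal I(\Omega)$ is parabolically convex, and the free boundary is of class $C^\infty$ for $0<t<T(\Omega)$. Moreover, if $\Omega=\lambda_0\Omega^0+\lambda_1\Omega^1$ with $\Omega^0$, $\Omega^1$ bounded convex domains, then
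$$
\sqrt{T(\Omega)}\ge\lambda_0\sqrt{T(\Omega^0)}+\lambda_1\sqrt{T(\Omega^1)}.
$$
\end{theorem}
For the convexity of coincidence sets in the elliptic analogue of (V), see \cite{FP,Kaw}.

\smallskip\noindent
{\bf Proof.} The comparison of Lemma~\ref{L:comp} also holds in $\Omega$ for functions with ordered boundary values. It gives $w\le\kappa t$ and $w\le w(\cdot,\cdot+s)\le w+\kappa s$, so that $0\le\partial_tw\le\kappa$. For $c>1$, the function $\widetilde w:=c^{-1}w(x,ct)$ has the same boundary values as $w$ and satisfies $\cL\widetilde w\ge-1$. Hence $\widetilde w\ge w$, which means that $\partial_tw\ge w/t$.

Set $q:=\kappa t-w$. Then $q$ vanishes on the parabolic boundary, $\cL q=\kappa+\1_{\{w>0\}}$, and $0\le\partial_tq\le q/t$. In particular, $q$ is positive and bounded, so $T(\Omega)<\infty$. The function $v(x,\tau):=\sqrt{q(x,\tau^2)}$ satisfies
\begin{equation}\label{eq:ice}
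v\le\sqrt\kappa\,\tau,\qquad0\le\partial_\tau v\le v/\tau,
\end{equation}
and the first inequality is an equality exactly on the ice. In the liquid, $v/\sqrt{1+\kappa}$ solves \eqref{eq:v}. Define $v_i$ from $\Omega^i$ in the same way. We claim that
\begin{equation}\label{eq:iceBM}
v(\lambda_0X_0+\lambda_1X_1)\ge\lambda_0v_0(X_0)+\lambda_1v_1(X_1)\quad\mbox{for}\quad X_i\in\Omega^i\times(0,\infty).
\end{equation}

If not, consider a positive maximum as in the proof of Lemma~\ref{L:root}, with $\tau_*^2>\max_iT(\Omega^i)$. There $v(X)<m\le\sqrt\kappa\,\tau$. Hence $X$ lies in the liquid, and $\partial_\tau v(X)<\sqrt\kappa$ by \eqref{eq:ice}. Suppose that $X_i$ lies in the ice for some $i\in J$. Then $0<\tau_i<\tau_*$, so we may vary $\tau_i$ in both directions. Since $v_i-\sqrt\kappa\,\tau$ is maximal at $X_i$, this gives $\partial_\tau v(X)=\partial_\tau v_i(X_i)=\sqrt\kappa$, which is impossible. Thus $X$ and all $X_i$ with $i\in J$ lie in the liquid, and the computation in Lemma~\ref{L:root} yields a contradiction. This proves \eqref{eq:iceBM}.

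By \eqref{eq:ice} and \eqref{eq:iceBM},
$$
\widehat{\mathcal I(\Omega)}\supset\lambda_0\widehat{\mathcal I(\Omega^0)}+\lambda_1\widehat{\mathcal I(\Omega^1)}.
$$
This gives the parabolic convexity and the inequality for $T$. Finally, comparison with $|x-x_0|^2/(2n)$ shows that $w(x_0,t)=0$ whenever $\dist(x_0,\partial\Omega)^2\ge2n\kappa t$. The ice therefore has interior points for small $t$ and, by parabolic convexity, for all $t<T(\Omega)$. A convex set with interior points has positive density at each boundary point, so (K2) applies. $\Box$

\end{document}
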